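# Stationary Statistics of the 2D Cubic–Quintic CGLE: A Power-Law Theorem for the Full Field

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhong and Wang obtained the intensity law $I^{-3/2}$ for the two-dimensional cubic–quintic complex Ginzburg–Landau equation from a logarithmic action on a family of travelling waves. This paper proves a power law for the unreduced equation on a torus, driven by spatially correlated gain noise and weak additive noise. It holds throughout the moment-stable regime, for all dispersion coefficients and every stationary solution. The first theorem constructs a unique logarithmic action on the whole field space, whose coefficient $\alpha$ is fixed by an eigenvalue problem. The second is an infinite-dimensional Kesten theorem that needs no maximum principle. The main theorem transfers it to the nonlinear equation with the same constant. The consequences are the intensity law $I^{-1-\alpha/2}$, sharp two-point statistics and three regimes of moment scaling. The law $I^{-3/2}$ occurs at exactly one value of the mean gain, which equals the deterministic threshold if and only if linear dispersion vanishes.

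## 1 Introduction

A driven dissipative medium near an instability can stay quiet for long periods and then produce bursts of large amplitude. The complex Ginzburg–Landau equation (CGLE) is the standard amplitude equation for such media [3]. Stationary measures of randomly forced versions are known to exist [4], but their form is rarely accessible.

Zhong and Wang [1] proposed to derive the statistics from a contact Hamilton–Jacobi equation. For the two-dimensional (2D) cubic–quintic CGLE they obtained an intensity density $I^{-3/2}$, a non-extensive index $q=5/3$ and cut-off exponents $(p-1)/2$ for the structure functions. Their derivation is confined to a travelling-wave family, and they leave general configurations and two-point measures open. A sequel [2] treats finite-time measures on compact finite-dimensional state spaces.

Power laws generated by multiplicative and additive noise have a long history. In physics they were analysed by Deutsch [5] for multicomponent linear systems and by Nakao [6] for moments under weak additive noise. The rigorous finite-dimensional theory is due to Kesten [7], Goldie [8], and Guivarc'h and Le Page [9]. Baxendale and Stroock [10] related moment Lyapunov exponents to nonlinear diffusions near an invariant set.

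For fields, the closest result is that of Dunlap and Mukherjee [11]. They found Cauchy marginals for the real linear heat equation with additive and multiplicative noises of the same covariance. Instability and persistence for nonlinear equations are studied in [12, 13]. Unique ergodicity of projective processes without a maximum principle is established in [14] for hyperviscous equations and in [15, 16] over the Navier–Stokes flow. These works do not give stationary tail asymptotics for a nonlinear field equation.

This paper proves such asymptotics for the 2D cubic–quintic CGLE. There are three obstacles: the unit sphere of the state space is not compact, dispersion destroys the maximum principle, and the energy estimate is supercritical for the quintic term. To my knowledge, the resulting theorem is new even for the linearised equation.

Section 2 constructs the action and the tail measure. Section 3 states the main result, Theorem 3.1. Section 4 derives the statistics, and Section 5 concludes. All proofs are in the appendices.

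## 2 Hamilton–Jacobi Formulation for Complex Fields

### 2.1 Action Theorem

Let $\mathbb T^2$ be a square torus of any size, with dual lattice $\mathbb K$ and measure $dx$ of total mass one. Put $H=L^2(\mathbb T^2;\mathbb C)$, with norm $\|\cdot\|$ and unit sphere $\mathbb S$. The $H^s$ norm is $\|\cdot\|_s$. Write $e_k=e^{ik\cdot x}$, $\mathbf 1=e_0$ and $g_k=\cos(k\cdot x)+\sin(k\cdot x)$.

**Definition 2.1 (Noise).** Let $\beta_k$ be real and $\zeta_k$ complex standard Brownian motions, all independent. The gain noise and the additive noise are

$$\xi_t=\sum_{k\in\mathbb K}\sigma_k\beta_k(t)g_k,\qquad \eta_t=\sum_{k\in\mathbb K}q_k\zeta_k(t)e_k .$$

The coefficients $\sigma_k=\sigma_{-k}\ge0$ and $q_k\ge0$ decay faster than every power of $|k|$. We assume that $\sigma_0>0$, that $\{k:\sigma_k>0\}$ generates $\mathbb K$, and that some $q_k$ is nonzero.

Both noises are translation invariant in law. Five gain modes and one additive mode suffice. Put $K_1=\sum_{k\ne0}\sigma_k^2$.

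**Definition 2.2 (Linear Flow and Action).** Let $A=\mu+(1+ic_2)\nabla^2$, and let $\Phi_t$ be the solution operator of the Itô equation $du=Au\,dt+u\,d\xi$. Set

$$T_tf(u)=\mathbb Ef(\Phi_tu),\qquad a_p(t)=\sup_{u\in\mathbb S}\mathbb E\|\Phi_tu\|^p,\qquad \Lambda(p)=\lim_{t\to\infty}\frac{\ln a_p(t)}{t}.$$

An *action of degree* $p>0$ is a continuous function $S:H\setminus\{0\}\to\mathbb R$, bounded above on $\mathbb S$, such that

$$S(zu)=S(u)+p\ln|z|,\qquad S(u)=\ln\mathbb E\,e^{S(\Phi_tu)}\tag{2.1}$$

for all $z\in\mathbb C\setminus\{0\}$ and $t\ge0$. By convention $e^{S(0)}=0$.

Let $\tilde\Phi_t$ and $\tilde\Lambda$ be the flow and exponent obtained by setting $\mu=\sigma_0=0$, and define

$$\bar\mu(p)=\tfrac12\sigma_0^2(1-p)-\tilde\Lambda(p)/p .\tag{2.2}$$

**Theorem 2.1 (Action).**

1. **Exponent.** The function $\bar\mu$ is continuous on $(0,\infty)$ and decreases strictly from some $\mu_c\in(-\infty,\infty]$ to $-\infty$. For $\mu<\mu_c$, the exponent $\Lambda$ has a unique positive zero $\alpha$, given by $\bar\mu(\alpha)=\mu$, and $\Lambda<0$ on $(0,\alpha)$.
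2. **Action.** An action exists if and only if $\mu<\mu_c$. It has degree $\alpha$ and is unique up to an additive constant.
3. **Eigenmeasure.** For $\mu<\mu_c$, let $\mathcal C_\alpha$ be the space of continuous real functions on $H$ that are bounded on $\mathbb S$ and satisfy $f(zu)=|z|^\alpha f(u)$. Up to a factor, there is exactly one nonzero finite phase-invariant measure $\nu$ on $\mathbb S$ with $\nu(T_1f)=\nu(f)$ for all $f\in\mathcal C_\alpha$.

*Proof.* See Appendix B. ∎

The condition $\mu<\mu_c$ says that some positive moment of the linear flow decays exponentially. It is assumed from now on, and $h=e^S$.

### 2.2 Tail Measure

Let $Z_t$ solve $dZ=AZ\,dt+Z\,d\xi+d\eta$ with $Z_0=0$. A *test function* is a bounded Lipschitz function on $H$ that vanishes near the origin.

**Theorem 2.2 (Tail Measure).** The sequence $Z_n$ converges in law to a field $Z$. For every test function $F$,

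$$\lim_{R\to\infty}R^\alpha\,\mathbb EF(Z/R)=m(F):=\int_{\mathbb S}\int_0^\infty F(\varrho\theta)\,\frac{\alpha\,d\varrho}{\varrho^{1+\alpha}}\,\nu(d\theta).\tag{2.3}$$

With $Z$ independent of $(\Phi_1,Z_1)$, the normalisation of $\nu$ is

$$\int_{\mathbb S}\mathbb E\Big[h(\Phi_1\theta)\ln\frac{h(\Phi_1\theta)}{h(\theta)}\Big]\nu(d\theta)=\mathbb E\big[h(\Phi_1Z+Z_1)-h(\Phi_1Z)\big]\in(0,\infty).\tag{2.4}$$

*Proof.* See Appendix C. ∎

In particular $m(S>s)=\nu(h)e^{-s}$, so the tail measure is exponential in the action.

### 2.3 Relation to the Contact Formulation

Formally, Eq. (2.1) is the integrated form of the second-order Hamilton–Jacobi equation

$$DS[Au]+\tfrac12\sum_k\sigma_k^2\Big((DS[g_ku])^2+D^2S[g_ku,g_ku]\Big)=0 .$$

In [1] the contact potential is truncated at first order in the momentum, and the action $-2\ln|W|$ is an ansatz. Here the coefficient of the logarithm is forced by solvability. No contact-geometric result is used in the proofs.

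The two approaches also differ in how the measure is tied to the dynamics. The weight $R^{-2}dR$ of [1] is not stationary for the uniform deterministic flow, since its flux $R^{-2}(\mu R+R^3-R^5)$ is not constant. In [1] it is realised by a one-dimensional diffusion whose coefficient is computed from the target density. Here the noise is specified first and acts on the whole field.

## 3 Stationary Dynamics of 2D CGLE

### 3.1 Stochastic Cubic–Quintic CGLE

For real $c_1,c_2,c_3$ and $0<\epsilon\le1$, consider

$$dW=[AW+N(W)]\,dt+W\,d\xi+\epsilon\,d\eta,\tag{3.1}$$

$$N(W)=(1+ic_1)|W|^2W-(1+ic_3)|W|^4W .$$

The drift is that of [1]. The Stratonovich interpretation would only shift $\mu$ by a constant.

**Definition 3.1 (Stationary Solution).** A stationary solution is an adapted process on a filtered space, satisfying the usual conditions, for which $\xi$ and $\eta$ are Wiener processes. It has paths in $C(\mathbb R_+;H)\cap L^2_{\rm loc}H^1\cap L^6_{\rm loc}L^6$, satisfies Eq. (3.1) in $H^{-2}$, and the law of $W_t$ does not depend on $t$.

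Below, $W$ denotes a field with this law. Uniqueness is not assumed. The *intermediate limit* means

$$R\to0,\qquad \epsilon/R\to0,\tag{3.2}$$

at arbitrary relative rates and with an arbitrary choice of stationary solutions.

### 3.2 Power-Law Theorem

**Theorem 3.1 (Power Law for the Full Field).** Let $c_1,c_2,c_3$ be arbitrary and $\mu<\mu_c$. Stationary solutions exist, and all of them satisfy the following, with constants independent of $\epsilon$ and of the solution.

1. **Uniform bounds.** For $0<R\le1$ and $p>\alpha$,
$$\mathbb P(\|W\|_1>R)\le C(\epsilon/R)^\alpha,\qquad \mathbb E\|W\|^p\le C_p\,\epsilon^\alpha .\tag{3.3}$$
2. **Exact asymptotics.** In the intermediate limit, for every test function $F$,
$$(R/\epsilon)^\alpha\,\mathbb EF(W/R)\longrightarrow m(F).\tag{3.4}$$

*Proof.* See Appendix D. ∎

Thus neither the exponent, the prefactor nor the spatial shape of the bursts depends on $c_1$ or $c_3$ in this range.

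## 4 Statistics of the Stationary Measure

### 4.1 Intensity and Structure Functions

Let $Lu=\sum_jz_j\,u(\cdot+\ell_j)$ be a nonzero finite combination of translations. The main cases are the identity and the increment $L_\ell u=u(\cdot+\ell)-u$. Define

$$\mathcal P_L(R)=\int\mathbb P(|LW(x)|>R)\,dx,\qquad C_L=\int_{\mathbb S}\int|L\theta|^\alpha dx\,\nu(d\theta).$$

**Theorem 4.1 (Multipoint Statistics).** One has $0<C_L<\infty$, and $C_{L_\ell}\asymp|\ell|^\alpha$, where $|\ell|$ is the distance on the torus.

1. **Tails.** In the intermediate limit, $\mathcal P_L(R)\sim C_L(\epsilon/R)^\alpha$.
2. **Truncated moments.** In the same limit, for every $p>\alpha$,
$$\mathbb E\int\min(|LW|,R)^p\,dx\sim\frac{p}{p-\alpha}\,C_L\,\epsilon^\alpha R^{p-\alpha}.$$
3. **Full moments.** For $0<p\le6$, as $\epsilon\to0$,
$$\mathbb E\int|LW|^pdx\ \begin{cases}\sim\epsilon^p\,\mathbb E\int|LZ|^pdx,&p<\alpha,\\ \sim\alpha C_L\,\epsilon^\alpha\ln(1/\epsilon),&p=\alpha,\\ \asymp\epsilon^\alpha,&p>\alpha.\end{cases}$$

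*Proof.* See Appendix E. ∎

For $L$ the identity, statement 1 is the integrated form of the intensity density

$$\tfrac{\alpha}{2}\,C_L\,\epsilon^\alpha\,I^{-1-\alpha/2},\qquad \epsilon^2\ll I\ll1 .$$

The matching $q$-exponential has $q=(\alpha+4)/(\alpha+2)$. With $I_{\max}=R^2$, statement 2 gives structure functions of order $\epsilon^\alpha|\ell|^\alpha I_{\max}^{(p-\alpha)/2}$. The exponents of [1] are the case $\alpha=1$.

### 4.2 Validity of the Law $I^{-3/2}$

By Theorem 2.1, every $\alpha>0$ occurs, and $\alpha=1$ occurs only at $\mu_*=\bar\mu(1)$.

**Theorem 4.2 (Effect of Dispersion).** If $c_2=0$, then $\mu_*=0$ for every noise of Definition 2.1. If $c_2\ne0$, then $-K_1/2\le\mu_*<0$. If moreover $K_1<\sigma_0^2$, then $\mu_c>0$, and at $\mu=0$,

$$1-K_1/\sigma_0^2\le\alpha<1 .$$

*Proof.* See Appendix F. ∎

The case $c_2=0$ agrees with the Cauchy tail of [11]. In the last case, any nonzero dispersion makes the tail at the deterministic threshold strictly heavier than $I^{-3/2}$.

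## 5 Concluding Remarks

1. **Action and measure.** The logarithmic action exists on the whole field space and is unique up to a constant. Its degree is the tail exponent, and its balance (2.4) fixes the prefactor.
2. **Statistics of the 2D CGLE.** The power law holds for every stationary solution of the unreduced equation and includes two-point statistics. The law $I^{-3/2}$ is one member of a continuous family.
3. **Limitations.** The results require the noise of Definition 2.1, a fixed torus and $\mu<\mu_c$. They do not describe the noise-free equation or the on-shell bifurcation of [1]. The exponent has no closed form in general, and untruncated pointwise moments are treated only up to order six.

## Appendix A. Estimates for the Linear Flow

Write $\mathbb E_0$ and $\mathbb P_0$ for conditioning on the initial $\sigma$-field. We use the variational theory of stochastic equations [17] and the Itô formula of [18, Theorem 2.1]. The latter gives continuity and the usual formula for the squared Hilbert norm when the drift is a finite sum of terms in $L_t^{p_i'}V_i^*$ and the process lies in each $L_t^{p_i}V_i$. For Eq. (3.1) the pairs $(V_i,p_i)$ are $(H^1,2)$ and $(L^6,6)$.

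**Step 1: Moments.** Suppose $y,z,f\ge0$ and

$$dy+z\,dt\le(Cy+f)\,dt+dM,\qquad d\langle M\rangle\le Cy^2dt .$$

Localisation and the Burkholder and Gronwall inequalities give, for $p\ge2$,

$$\mathbb E_0\Big(\sup_{t\le T}y+\int_0^Tz\Big)^p\le C\,\mathbb E_0\Big(y_0+\int_0^Tf\Big)^p.\tag{A.1}$$

For each integer $s$, $\sum_k\sigma_k^2\|g_ku\|_s^2\le C_s\|u\|_s^2$. Take $y=\|u\|_s^2$ and use Young's inequality. The solution of $du=(Au+f)dt+u\,d\xi$ then satisfies, for $p\ge4$,

$$\mathbb E_0\sup_{t\le T}\|u_t\|_s^p\le C\,\mathbb E_0\Big(\|u_0\|_s+\int_0^T\|f\|_s\Big)^p.\tag{A.2}$$

The choice $y=\|u\|_s^2+t\|\nabla u\|_s^2$ gains one derivative. Iteration and Jensen's inequality give

$$\mathbb E\|\Phi_tu\|_{s'}^p\le C\|u\|_s^p\qquad(t>0,\ p>0,\ s,s'\in\mathbb Z).\tag{A.3}$$

Likewise $\|Z_t\|_s$ has all moments. So does $\|\Phi_1\|_{H\to H^1}\le\sum_k\|\Phi_1e_k\|_1$, by Eq. (A.3) with $s=-3$.

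**Step 2: Representations.** Since $g_0=1$,

$$\Phi_t=e^{B_t}\tilde\Phi_t,\qquad B_t=(\mu-\tfrac12\sigma_0^2)t+\sigma_0\beta_0(t),\tag{A.4}$$

with independent factors. Itô's formula also gives

$$\Phi_tu=e^{\xi_t-(\sigma_0^2+K_1)t/2}v_t,\qquad \partial_tv=e^{-\xi_t}A(e^{\xi_t}v),\qquad v_0=u .\tag{A.5}$$

By the energy estimate for $v$, the field $\Phi_tu\in H$ depends continuously on the path $\xi\in C([0,t];C^2)$.

**Step 3: Every mode is excited.** By Itô's isometry, $n_k(t)=\mathbb E|\langle\Phi_tu,e_k\rangle|^2$ satisfies

$$n_k(t)=e^{2(\mu-|k|^2)t}n_k(0)+\int_0^te^{2(\mu-|k|^2)(t-s)}\sum_j\sigma_j^2\,n_{k-j}(s)\,ds .$$

The active modes generate $\mathbb K$, so induction along lattice paths gives

$$\mathbb P(\langle\Phi_1u,e_k\rangle\ne0)>0\qquad(u\ne0,\ k\in\mathbb K).\tag{A.6}$$

**Step 4: The constant direction is accessible.** Let $U\ni\mathbf 1$ be open and invariant under multiplication by nonzero complex numbers. If $v$ has nonzero mean, then $e^{nA}v\in U$ for large $n$. The zero path is in the support of the Gaussian process $\xi$, so Step 2 gives $\mathbb P(\Phi_nv\in U)>0$. By Eq. (A.6) with $k=0$ and the Markov property,

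$$\text{for every }u\ne0\text{ there is }n\ge1\text{ with }\mathbb P(\Phi_nu\in U)>0 .\tag{A.7}$$

## Appendix B. Proof of Theorem 2.1

The function $h$ is an infinite-dimensional analogue of the eigenfunctions of [9] and the extremal norms of [19]. Step 5 combines equicontinuity with an accessible point, in the spirit of [20].

**Step 1: The exponent.** The function $a_p$ is submultiplicative and locally bounded, so $\Lambda(p)<\infty$ exists. By Hölder's inequality, $\tilde\Lambda$ is convex and $\tilde\Lambda(p)/p$ is nondecreasing. The identity $\mathbb E\tilde\Phi_t\mathbf 1=\mathbf 1$ and the energy identity give

$$0\le\tilde\Lambda(1)\le\tfrac12\tilde\Lambda(2)\le\tfrac12K_1 .\tag{B.1}$$

Convexity now excludes the value $-\infty$, so $\tilde\Lambda$ is continuous on $(0,\infty)$. Equation (A.4) gives $\Lambda(p)=p(\mu-\bar\mu(p))$, which proves statement 1.

**Step 2: Construction of $h$.** Put $\mathsf n(u)=\|u\|^\alpha$. For $\delta>0$ define

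$$f_\delta=\int_0^\infty e^{-\delta t}T_t\mathsf n\,dt,\qquad M_\delta=\sup_{\mathbb S}f_\delta<\infty,\qquad h_\delta=f_\delta/M_\delta .$$

We claim that $M_\delta\to\infty$ as $\delta\downarrow0$. Otherwise $f_0\le M\mathsf n$ for some $M$, and

$$\partial_tT_tf_0=-T_t\mathsf n\le-T_tf_0/M .$$

Then $T_{t+1}\mathsf n\le C\int_t^{t+1}T_s\mathsf n\,ds\le CT_tf_0\le Ce^{-t/M}\mathsf n$, contradicting $\Lambda(\alpha)=0$.

Put $\gamma=\min(1,\alpha)$. The functions $h_\delta^{\gamma/\alpha}$ are subadditive and bounded by $\|u\|^\gamma$, hence equicontinuous. Along a subsequence, $h_\delta$ converges pointwise to some $h\in\mathcal C_\alpha$. Dominated convergence in

$$h_\delta=M_\delta^{-1}\int_0^te^{-\delta s}T_s\mathsf n\,ds+e^{-\delta t}T_th_\delta$$

gives $T_th=h$. The same identity at $t=1$, with Eq. (A.3), gives

$$h_\delta(u)\le CM_\delta^{-1}\|u\|^\alpha+C\|u\|_{-2}^\alpha .$$

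Choose $u_\delta\in\mathbb S$ with $h_\delta(u_\delta)\ge\frac12$. A subsequence converges weakly in $H$, hence strongly in $H^{-2}$, to some $u_*$. Then $h_\delta(u_\delta-u_*)\to0$, and subadditivity gives $h(u_*)\ge\frac12$.

**Step 3: Positivity.** The set $\{h=0\}$ is a closed translation-invariant complex subspace. If it contains $u\ne0$, it contains $\Phi_1u$ almost surely. Averaging translations against characters and using Eq. (A.6) shows that it contains every $e_k$. This contradicts $h(u_*)>0$. Hence $S=\ln h$ is an action.

**Step 4: Uniform moment bound.** The function $h$ has a positive minimum on the compact set $\{u\in\mathbb S:\|u\|_1\le1/\delta\}$. Therefore

$$\|u\|\le\delta\|u\|_1+C_\delta\,h(u)^{1/\alpha}.\tag{B.2}$$

Taking $\delta$ small and using Eq. (A.3) gives $T_1\mathsf n\le\frac12\mathsf n+Ch$. Consequently

$$T_n\mathsf n\le2^{-n}\mathsf n+2Ch\le C'\mathsf n .\tag{B.3}$$

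The same argument applied to any action of degree $p$ gives $\Lambda(p)\le0$. The bound $e^{S(u)}\le C\,\mathbb E\|\Phi_tu\|^p$ gives $\Lambda(p)\ge0$. So an action can exist only if $\mu<\mu_c$ and $p=\alpha$.

For $n\ge1$, Eqs. (B.3) and (A.3) give $\mathbb E\|\Phi_ne_k\|^\alpha\le C_s\|e_k\|_{-s}^\alpha$ for every $s$. Summing over $k$ with $s$ large yields

$$\sup_n\mathbb E\|\Phi_n\|_{H\to H}^\alpha<\infty .\tag{B.4}$$

**Step 5: The eigenmeasure.** For $u\ne0$, the functionals $f\mapsto\frac1n\sum_{j=1}^nT_jf(u)$ on $\mathcal C_\alpha$ define phase-invariant measures on $\mathbb S$. They integrate $\|\cdot\|_1^\alpha$ boundedly by Eqs. (A.3) and (B.3), so they are bounded and tight. Any limit $\nu^u$ is an eigenmeasure with $\nu^u(h)=h(u)>0$.

For uniqueness, take $f\in\mathcal C_\alpha$ that is Lipschitz on $\mathbb S$. Then

$$|f(u)-f(v)|\le C\|u-v\|^\gamma(\|u\|+\|v\|)^{\alpha-\gamma}.\tag{B.5}$$

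By Hölder's inequality and Eq. (B.3), all $T_nf$ satisfy this bound with a common constant. A subsequence of their Cesàro means therefore converges pointwise to some $g\in\mathcal C_\alpha$ with $T_1g=g$. Every eigenmeasure satisfies $\nu(f)=\nu(g)$.

Equation (B.3) gives $|g|\le Ch$, so $w=g/h$ is bounded and continuous away from zero. Expanding the square,

$$\int\mathbb E\big[h(\Phi_n\theta)\,(w(\Phi_n\theta)-w(\theta))^2\big]\nu(d\theta)=\nu(hw^2)-2\nu(hw^2)+\nu(hw^2)=0 .$$

By Eq. (A.7) and continuity, $w=w(\mathbf 1)$ holds $\nu$-almost everywhere. Hence $\nu(f)=w(\mathbf 1)\nu(h)$, where $w(\mathbf 1)$ does not depend on $\nu$. This proves statement 3.

Finally, if $f\in\mathcal C_\alpha$ and $T_1f=f$, then $f(u)=\nu^u(f)=h(u)\nu(f)/\nu(h)$. So the action is unique up to a constant. ∎

The identity $\nu(T_1f)=\nu(f)$ is an equality of measures modulo phase. It therefore extends to nonnegative Borel $f$ with $f(zu)=|z|^\alpha f(u)$.

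## Appendix C. Proof of Theorem 2.2

Step 2 adapts Goldie's implicit renewal idea [8], and Step 5 is an argument of Choquet–Deny type.

**Step 1: The stationary field.** We have $Z_n=\Phi^{(n)}Z_{n-1}+Y_n$, where the pairs $(\Phi^{(n)},Y_n)$ are independent copies of $(\Phi,Y):=(\Phi_1,Z_1)$. Thus $Z_n$ has the law of $\sum_{j\le n}\Phi^{(1)}\cdots\Phi^{(j-1)}Y_j$. This series converges in $L^p$ for $p<\alpha$, because $a_p$ decays exponentially. The limit law is phase invariant. If $Z$ has this law and is independent of $(\Phi,Y)$, then $Z'=\Phi Z+Y$ has it too.

**Step 2: Flux identity.** Put

$$J(u)=\min(h(u),1)-\mathbb E\min(h(\Phi u),1).$$

This function is continuous, and nonnegative by Jensen's inequality. If $h(u)\le1$, then $J(u)=\mathbb E(h(\Phi u)-1)_+\le\mathbb Eh(\Phi u)^2$. Hence $J\le C\min(1,\|u\|^{2\alpha})$.

By Eq. (A.4), $\mathbb E[h(\Phi u)\mid B_1]=h(u)\Gamma$, where $\Gamma=e^{\alpha B_1}/\mathbb Ee^{\alpha B_1}$ is a nondegenerate lognormal variable. The conditional Jensen inequality gives

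$$J(u)\ge1-\mathbb E\min(2\Gamma,1)>0\qquad\text{when }1\le h(u)\le2 .\tag{C.1}$$

By stationarity, as $R\to\infty$,

$$R^\alpha\mathbb EJ(Z/R)=\mathbb E\big[\min(h(Z'),R^\alpha)-\min(h(\Phi Z),R^\alpha)\big]\longrightarrow\Sigma:=\mathbb E[h(Z')-h(\Phi Z)].\tag{C.2}$$

The dominating variable is $|h(Z')-h(\Phi Z)|$. It is integrable because $h$ satisfies Eq. (B.5), $Y$ has all moments, and $\Phi Z$ has all moments below $\alpha$.

**Step 3: The flux is positive.** The function $z\mapsto\|a+zy\|^\alpha$ is subharmonic. Its sub-mean inequality passes to $h_\delta$ and then to $h$. Using phase invariance to exchange the roles of $a$ and $y$,

$$\frac1{2\pi}\int_0^{2\pi}h(a+e^{i\vartheta}y)\,d\vartheta\ge\max(h(a),h(y)).$$

Given $(\xi,Z)$, the field $Y$ is linear in $\eta$, hence centred circular Gaussian. Therefore $\Sigma\ge\mathbb E(h(Y)-h(\Phi Z))_+$. Since some $q_k\ne0$, this Gaussian law is nontrivial with positive probability. Its support is then a nonzero subspace, on which $h$ is unbounded. Thus $\Sigma>0$.

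**Step 4: Tail bound and limit points.** The left side of Eq. (C.2) is bounded in $R$. Equation (C.1) and dyadic summation give $\mathbb P(h(Z)>R^\alpha)\le CR^{-\alpha}$.

Let $M=\|\Phi\|_{H\to H^1}$, which is independent of $Z$. By Eq. (B.2),

$$\|Z'\|\le\delta M\|Z\|+\delta\|Y\|_1+C_\delta h(Z')^{1/\alpha}.$$

For $\alpha/2\le p<\alpha$, the quantity $U_p=\sup_RR^p\,\mathbb P(\|Z\|>R)$ is finite and satisfies

$$U_p\le(3\delta)^p\,\mathbb EM^p\,U_p+C'_\delta ,$$

with $C_\delta'$ independent of $p$. Choose $\delta$ small and let $p\uparrow\alpha$ to obtain $U_\alpha<\infty$. Since $\|Z'\|_1\le M\|Z\|+\|Y\|_1$,

$$\mathbb P(\|Z\|_1>R)\le CR^{-\alpha}.\tag{C.3}$$

The measures $m_R=R^\alpha\mathbb P(Z/R\in\cdot)$ are therefore bounded and tight outside each ball about zero. Every sequence $R\to\infty$ has a subsequence converging on bounded continuous functions that vanish near zero. The limit $m'$ is a phase-invariant measure on $H\setminus\{0\}$ with $m'(\|u\|>\varrho)\le C\varrho^{-\alpha}$.

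By Eq. (C.3), the convergence extends to continuous functions bounded by $C\min(1,\|u\|^{2\alpha})$. These include $J$ and $T_1F$ for every test function $F$. In particular $m'(J)=\Sigma$.

If $F$ vanishes on $\{\|u\|\le\varrho_0\}$ and $\delta<\varrho_0/2$, then

$$|m_R(F)-m_R(T_1F)|\le CR^\alpha\big[\mathbb P(\|Y\|>\delta R)+\delta\,\mathbb P(\|Z'\|>\varrho_0R/2)\big].$$

Let $R\to\infty$ and then $\delta\to0$. This gives $m'(T_1F)=m'(F)$. Test functions determine the measure, so the identity holds for all nonnegative Borel $F$ with $F(0)=0$.

**Step 5: Homogeneity.** For a test function $0\le F\le1$, put

$$\psi(a)=e^{-\alpha a}\int F(e^au)\,m'(du),\qquad \chi_n(a)=e^{-\alpha a}\,\mathbb E\int F(e^a\tilde\Phi_nu)\,m'(du).$$

Invariance and Eq. (A.4) give $\psi(a)=\mathbb E[e^{\alpha B_n}\chi_n(a+B_n)]$. The tail bound on $m'$ and Eq. (B.4) give

$$\mathbb Ee^{\alpha B_n}\,\sup\chi_n\le C\,\mathbb E\|\Phi_n\|_{H\to H}^\alpha\le C .$$

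After tilting by $e^{\alpha B_n}$, the variable $B_n$ is still Gaussian with variance $\sigma_0^2n$. A shift by $a$ changes its law by at most $|a|/(\sigma_0\sqrt n)$ in total variation. Hence $|\psi(a)-\psi(0)|\le C|a|/\sqrt n$ for all $n$, and $\psi$ is constant.

It follows that $m'=\alpha\varrho^{-1-\alpha}d\varrho\,\nu'(d\theta)$ for a finite phase-invariant measure $\nu'$. Apply invariance to $F(u)=f(u/\|u\|)1_{\|u\|>1}$ with $0\le f\in\mathcal C_\alpha$. This gives $\nu'(T_1f)=\nu'(f)$. Theorem 2.1 determines $\nu'$ up to a factor, and $m'(J)=\Sigma$ fixes that factor. All limit points therefore coincide, which proves Eq. (2.3).

**Step 6: The constant.** For $b>0$ and $b'\ge0$, direct integration gives

$$\int_0^\infty\big[\min(xb,1)-\min(xb',1)+x(b'-b)1_{xb<1}\big]\frac{dx}{x^2}=b'\ln\frac{b'}b+b-b' ,$$

and the integrand is nonnegative. Take $x=\varrho^\alpha$, $b=h(\theta)$ and $b'=h(\Phi\theta)$, so that $\mathbb Eb'=b$. By Tonelli's theorem, $m(J)=\Sigma$ is Eq. (2.4). ∎

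## Appendix D. Proof of Theorem 3.1

Put $r=\|W_0\|+\epsilon$. The conditional estimates below also hold from any later starting time.

**Step 1: Energy and existence.** Since $2|z|^4\le|z|^2+|z|^6$, Itô's formula for $y=\|W\|^2+\epsilon^2$ gives

$$dy+\big(\|W\|_1^2+\|W\|_{L^6}^6\big)dt\le Cy\,dt+dM,\qquad d\langle M\rangle\le Cy^2dt .\tag{D.1}$$

By Eq. (A.1), for all $p>0$,

$$\mathbb E_0\mathcal E_T^p\le C_{p,T}\,r^p,\qquad \mathcal E_T^2:=\sup_{t\le T}\|W_t\|^2+\int_0^T\big(\|W\|_1^2+\|W\|_{L^6}^6\big)dt .\tag{D.2}$$

Also $\|W\|_{L^6}\ge\|W\|$. For $n\ge2$, the function $\phi=\mathbb E_0y^n$ therefore satisfies $\phi'\le C-c\phi^{1+2/n}$. Hence, whatever $W_0$ is,

$$\mathbb E_0\|W_t\|^p\le C_p\qquad(t\ge1).\tag{D.3}$$

In particular $r$ has all moments, uniformly in $\epsilon$.

Existence follows by the standard compactness scheme of [21]. The Fourier–Galerkin systems obey the same estimates and have stationary solutions by the Krylov–Bogoliubov argument. Their drifts are bounded in probability in $L^{6/5}_tH^{-2}$. With Eq. (D.2), this gives tightness in $C_tH^{-2}\cap L^2_tH$, and by interpolation in $L^5_{t,x}$, on bounded time intervals. The nonlinearity thus passes to the limit in $L^1_{t,x}$. The limit is a stationary martingale solution, and it is continuous in $H$ by [18].

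**Step 2: Small solutions become regular.** Following Leray's idea of eventual regularity, we show that

$$\mathbb P_0\Big(\sup_{1/2\le t\le1}\|W_t\|_1>R\Big)\le C_p\,(r/R)^p\qquad(0<R\le1,\ p>0).\tag{D.4}$$

We may assume $r\le R$. Let $\tau$ be the first time at which $\|W_t\|_1\le\sqrt{rR}$. This ball is closed in $H$, so $\tau$ is a stopping time and $W_\tau$ lies in the ball. If $\tau>\frac12$, then $\mathcal E_1^2\ge rR/2$. By Eq. (D.2), this event has conditional probability at most $C_p(r/R)^p$.

On $\{\tau\le\frac12\}$, start a process $U$ from $W_\tau$, solving Eq. (3.1) with $N(U)$ replaced by $\chi(\|U\|_1)N(U)$. Here $\chi$ is smooth, compactly supported and equal to one on $[0,1]$. The modified nonlinearity is globally Lipschitz from $H^1$ to $H$, because $H^1\subset L^{10}$. The variational theory in $H^2\subset H^1\subset H$ gives a solution in $C_tH^1\cap L^2_tH^2$. Equation (A.1) with $y=\|U\|_1^2+\epsilon^2$ gives

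$$\mathbb P_0\Big(\tau\le\tfrac12,\ \sup_{\tau\le t\le\tau+1}\|U_t\|_1>R\Big)\le C_p\,(r/R)^p .$$

It remains to show that $W=U$ until $\|U\|_1$ first exceeds one. For complex $z,w$,

$$\operatorname{Re}\big[(N(z)-N(w))\overline{(z-w)}\big]\le C(1+|w|^4)|z-w|^2 .$$

Indeed, if $|z|>M(1+|w|)$ with $M$ large, the left side is $-|z|^6(1+O(1/M))\le0$. Otherwise the local Lipschitz bound applies.

Agmon's inequality $\|U\|_{L^\infty}^4\le C\|U\|^2\|U\|_2^2$ shows that $\|U\|_{L^\infty}^4$ is integrable in time. Up to the exit time, $\exp\big(-C\int_\tau^t(1+\|U\|_{L^\infty}^4)\big)\|W-U\|^2$ is a nonnegative local supermartingale starting at zero. It therefore vanishes, which proves Eq. (D.4).

**Step 3: Cubic linearisation error.** Let $D_t=W_t-\Phi_tW_0-\epsilon Z_t$, so that

$$dD=(AD+N(W))\,dt+D\,d\xi,\qquad D_0=0 .$$

Ladyzhenskaya's inequality gives $\int_0^1\|W\|_{L^4}^4\le C\mathcal E_1^4$. Cauchy–Schwarz against the $L^2$ and $L^6$ terms of $\mathcal E_1$ then gives

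$$\int_0^1\|N(W)\|_{-2}\,dt\le C\int_0^1\big(\|W\|_{L^3}^3+\|W\|_{L^5}^5\big)dt\le C\mathcal E_1^3 .$$

Let $G=\{\sup_{1/2\le t\le1}\|W_t\|_1\le1\}$. Let $D'$ solve the linear equation from zero at time $\frac12$, with forcing $N(W_t)1_{\|W_t\|_1\le1}$. Write $\Phi_{s,t}$ for the linear flow from $s$ to $t$. By uniqueness for the linear equation,

$$D_1=\Phi_{1/2,1}D_{1/2}+D'_1\qquad\text{on }G .$$

The first term has conditional $p$-th moment at most $Cr^{3p}$, by Eq. (A.2) with $s=-2$ and Eq. (A.3). The forcing of $D'$ has $H$ norm at most $C\min(\|W_t\|_1,1)^3$. Equations (A.2) and (D.4) therefore give the same bound for the second term.

Off $G$, Cauchy–Schwarz and Eqs. (D.2) and (D.4) give $\mathbb E_0[\|D_1\|^p;G^c]\le Cr^p\,\mathbb P_0(G^c)^{1/2}\le Cr^{3p}$. Thus

$$\mathbb E_0\|D_1\|^p\le C_p\,r^{3p}\qquad(p>0).\tag{D.5}$$

Let $D^{(j)}$ be the corresponding error on $[j-1,j]$. It is independent of $\Phi_{j,n}$, and

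$$W_n=\Phi_nW_0+\epsilon Z_n+\sum_{j=1}^n\Phi_{j,n}D^{(j)} .\tag{D.6}$$

**Step 4: Coupling with the linear field.** Put $b=3\alpha/2$ and $X=\mathbb Er^b<\infty$. Since $a_{\alpha/2}$ decays exponentially, Eqs. (D.5) and (D.6) give

$$\limsup_n\mathbb E\|W_n-\epsilon Z_n\|^{\alpha/2}\le CX .$$

The pairs $(W_n,Z_n)$ are tight. A limit point is a coupling of $W$ and $Z$ with

$$\mathbb E\|W-\epsilon Z\|^{\alpha/2}\le CX .\tag{D.7}$$

Together with Eq. (C.3), this gives

$$\mathbb P(r>R)\le C(\epsilon/R)^\alpha+CXR^{-\alpha/2}\qquad(R>0).\tag{D.8}$$

Steps 5 and 6 show that $X\le C\epsilon^\alpha$.

**Step 5: Return from large amplitudes.** Put $p=3\alpha/4$ and

$$V(u)=\min(\|u\|,a)^p+\kappa\|u\|^b ,$$

with $a,\kappa\in(0,1]$ to be chosen. Fix an integer $n_0\ge2$ with $3^pa_p(n_0)\le\frac14$. If $\|W_0\|\le a$, Eqs. (D.2), (D.5) and (D.6) give

$$\mathbb E_0V(W_{n_0})\le\tfrac14\|W_0\|^p+C\|W_0\|^{2p}+C\epsilon^p\le\tfrac12V(W_0)+C\epsilon^p ,$$

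once $a$ is fixed small enough, independently of $\kappa$.

For the remaining initial data, we claim that $\mathbb P_0(\|W_{n_0}\|\le a/2)\ge c_0>0$. By Eq. (D.3), there is a fixed $R_1$ such that $\|W_{n_0-1}\|\le R_1$ with probability at least $\frac12$.

On the last unit interval, use Girsanov's theorem to give $\beta_0$ the drift $-\lambda$. This replaces $\mu$ by $\mu-\lambda\sigma_0$. By the energy identity, the new conditional mean of $\|W_{n_0}\|^2$ is at most $e^{-\lambda'}R_1^2+C/\lambda'$, where $\lambda'=2\lambda\sigma_0-C$. For large $\lambda$, the event $\{\|W_{n_0}\|\le a/2\}$ thus has new conditional probability at least $\frac12$. By Cauchy–Schwarz, its original conditional probability is at least $e^{-\lambda^2}/4$. This proves the claim.

Consequently, if $\|W_0\|>a$,

$$\mathbb E_0V(W_{n_0})\le a^p\big(1-c_0(1-2^{-p})\big)+\kappa C_b,\qquad V(W_0)\ge a^p .$$

Choosing $\kappa$ small, we obtain $\vartheta<1$ such that, for all initial data,

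$$\mathbb E_0V(W_{n_0})\le\vartheta V(W_0)+C\epsilon^p .\tag{D.9}$$

**Step 6: The sharp moment bound.** Given $\delta>0$, iterate Eq. (D.9) a sufficiently large number $j$ of times. Combining the result with Eq. (D.2),

$$\mathbb E_0\|W_{jn_0}\|^b\le\delta r^b+\psi(r),\qquad \psi(R)=\min\big\{C_\delta R^b,\ \delta\min(R^p,1)+C\epsilon^p\big\}.$$

The function $\psi$ is bounded and nondecreasing. By Eq. (D.8) and integration by parts,

$$\mathbb E\psi(r)\le C\epsilon^\alpha\int_0^\infty\frac{\psi(R)\,dR}{R^{1+\alpha}}+CX\int_0^\infty\frac{\psi(R)\,dR}{R^{1+\alpha/2}} .$$

The first integral is at most $C'_\delta$, because $b>\alpha$. As $\epsilon\to0$, the second converges by domination to a limit at most $C\delta$, because $p>\alpha/2$. Stationarity therefore gives

$$X\le C''_\delta\,\epsilon^\alpha+C\delta X\qquad(\epsilon\le\epsilon_0(\delta)),$$

with $C$ independent of $\delta$. Choose $C\delta\le\frac12$, and use Eq. (D.3) for $\epsilon>\epsilon_0$. Then $X\le C\epsilon^\alpha$ for all $\epsilon\le1$.

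Equation (D.8) now gives $\mathbb P(r>R)\le C(\epsilon/R)^\alpha$ for $R\le1$. Hence

$$\mathbb E\min\big(1,(r/R)^{p'}\big)\le C(\epsilon/R)^\alpha\qquad(R\le1,\ p'>\alpha).$$

With Eq. (D.4), this proves the first bound in Eq. (3.3). The second follows from $\mathbb E_0\|W_1\|^{p'}\le C\min(1,r^{p'})$.

**Step 7: Exact asymptotics.** Let the test function $F$ vanish on $\{\|u\|\le\varrho_0\}$, and let $\delta<\varrho_0/2$. In the coupling of Step 4,

$$\mathbb E|F(W/R)-F(\epsilon Z/R)|\le C\,\mathbb P(\|W-\epsilon Z\|>\delta R)+C\delta\,\mathbb P(\epsilon\|Z\|>\varrho_0R/2).$$

By Eqs. (D.7) and (C.3), the right side is at most

$$C(\epsilon/R)^\alpha\big[(R/\delta)^{\alpha/2}+\delta\big].$$

Take the limit (3.2), apply Theorem 2.2 at scale $R/\epsilon$, and let $\delta\to0$. This proves Eq. (3.4). ∎

## Appendix E. Proof of Theorem 4.1

**Step 1: The constants.** The eigenmeasure identity and Eq. (A.3) give $\nu(\|\cdot\|_3^\alpha)<\infty$. Since $H^3\subset C^1$, it follows that $C_L<\infty$ and $C_{L_\ell}\le C|\ell|^\alpha$.

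For a nonzero Fourier multiplier $L$, put $f(u)=\int|Lu|^\alpha dx$. Equation (A.6) gives $T_1f>0$ on $\mathbb S$, so $C_L=\nu(T_1f)>0$. This also applies to directional derivatives. If $\ell\to0$ with $\ell/|\ell|\to e$, dominated convergence gives $C_{L_\ell}/|\ell|^\alpha\to C_{\partial_e}>0$. Continuity in $\ell$ and compactness give the lower bound.

**Step 2: Tails.** Let $\varphi:[0,\infty)\to[0,1]$ be Lipschitz and vanish near zero. The function $F(u)=\int\varphi(|Lu|)\,dx$ is bounded and Lipschitz on $H$. Fix $\beta>\max(\alpha,6)$. Since $H^1\subset L^\beta$,

$$F(u)\le C\min\big(1,\|u\|^2,\|u\|_1^\beta\big).$$

Equation (3.3) then gives, for $R,\delta\le1$,

$$\mathcal P_L(R)\le C(\epsilon/R)^\alpha,\tag{E.1}$$

$$(R/\epsilon)^\alpha\,\mathbb E\big[F(W/R);\|W\|\le\delta R\big]\le C\int_0^{\delta^2}y^{-\alpha/\beta}dy .$$

The last integral tends to zero with $\delta$. Cutting $F$ off near the origin therefore extends Eq. (3.4) to $F$, with limit

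$$m(F)=C_L\int_0^\infty\varphi(\varrho)\,\alpha\varrho^{-1-\alpha}d\varrho .$$

Approximating $1_{(1,\infty)}$ from above and below proves statement 1.

The truncated moment equals $R^p\int_0^1py^{p-1}\mathcal P_L(Ry)\,dy$. Statement 2 follows by dominated convergence, using Eq. (E.1).

**Step 3: Full moments.** For $p\le6$ we claim

$$\mathbb E\int|LW|^pdx=\int_0^1pR^{p-1}\mathcal P_L(R)\,dR+O(\epsilon^\alpha).\tag{E.2}$$

The remainder is $\mathbb E\int(|LW|^p-1)_+dx$. On $\{\|W\|_1\le1\}$, the spatial integral is at most $C\|W\|_1^\beta$, which contributes $O(\epsilon^\alpha)$ by Eq. (3.3). On the complement, bound it by $C\|W\|_{L^6}^6$ and average over $t\in[\frac12,1]$. By Eqs. (D.2), (D.4) and (3.3), this contribution is at most

$$C\,\mathbb E[\mathcal E_1^2;G^c]\le C\,\mathbb Er^{\beta}\le C\epsilon^\alpha .$$

There are now three cases.

- For $p<\alpha$, Eq. (D.7) gives $W/\epsilon\to Z$ in probability in $H$. Substitute $R=\epsilon y$ in Eq. (E.2) and use dominated convergence. The limit is positive because $m(Lu\ne0)>0$.
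- For $p=\alpha$, apply statement 1 on $[\epsilon/\delta,\delta]$. The rest of the integral is $O_\delta(\epsilon^\alpha)$ by Eq. (E.1) and $\mathcal P_L\le1$. Let $\epsilon\to0$ and then $\delta\to0$.
- For $p>\alpha$, Eq. (E.1) gives the upper bound. Statement 1 at a fixed small $R$ gives the lower bound. ∎

## Appendix F. Proof of Theorem 4.2

By Eqs. (2.2) and (B.1), $\mu_*=-\tilde\Lambda(1)\in[-K_1/2,0]$. Set $\mu=0$ throughout, so that $\Lambda(1)=-\mu_*$.

**Step 1: No dispersion.** If $c_2=0$, Eq. (A.5) obeys the maximum principle, so $|\Phi_tu|\le\Phi_t|u|$. The spatial mean of a solution is a martingale. Using $L^1\subset H^{-2}$ and Eq. (A.3),

$$\mathbb E\|\Phi_{t+1}u\|\le C\,\mathbb E\int\Phi_t|u|\,dx=C\int|u|\,dx .$$

Hence $\Lambda(1)\le0$, and $\mu_*=0$.

**Step 2: Nonzero dispersion.** Suppose $\mu_*=0$, so that $\alpha=1$. Let $f(u)=|\int u\,dx|$. The martingale property gives $T_1f\ge f$, while $\nu(T_1f)=\nu(f)$. The open cone $U=\{T_1f>f\}$ is therefore $\nu$-null.

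By Eq. (A.7) and the eigenmeasure identity, every open cone containing $\mathbf 1$ has positive measure. Thus $T_1f(\mathbf 1)=1$.

Put $u_t=\Phi_t\mathbf 1$ and $X_k(t)=\int u_tg_k\,dx$. We have shown that $\mathbb E|X_0(1)|=1=\mathbb EX_0(1)$, so the martingale $X_0$ is real on $[0,1]$. Since $dX_0=\sum_k\sigma_kX_k\,d\beta_k$, each $X_k$ with $\sigma_k>0$ is real there too.

Choose such a $k\ne0$ and put $y(t)=\mathbb E[\beta_k(t)X_k(t)]$, which is real. Itô's formula, with $\mathbb Eu_t=\mathbf 1$ and $\int g_k^2dx=1$, gives

$$y'=-(1+ic_2)|k|^2y+\sigma_k,\qquad y(0)=0 .$$

Then $y'(t)=\sigma_ke^{-(1+ic_2)|k|^2t}$ is real on $[0,1]$, which forces $c_2=0$. Hence $c_2\ne0$ implies $\mu_*<0$.

**Step 3: Bounds at threshold.** For $p\le2$, Eq. (B.1) and the monotonicity of $\tilde\Lambda(p)/p$ give

$$\bar\mu(p)\ge\tfrac12\sigma_0^2(1-p)-\tfrac12K_1 .$$

If $K_1<\sigma_0^2$ and $c_2\ne0$, then $\bar\mu(1-K_1/\sigma_0^2)\ge0>\bar\mu(1)$. Strict monotonicity of $\bar\mu$ completes the proof. ∎
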